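\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[inline]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\newcommand{\E}{\operatorname{E}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\noindent}
\numberwithin{equation}{section}

\title{Existence of Monetary Steady States under Nash Bargaining by Dividend Injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existence theory for the standard random matching model with divisible money and no centralized market rests on take-it-or-leave-it offers by buyers. We give sellers bargaining power. Under generalized Nash bargaining with buyer weight $\theta\in(0,1)$ and fair lotteries between meetings, a steady state with a strictly increasing value of money exists if and only if $i<\sigma\theta(u'(0)-1)$, where $i$ is the nominal interest rate and $\sigma$ is the probability of being a buyer. We obtain the exact condition for a class of sharing rules that includes proportional bargaining, for which no lotteries are needed. The proof injects a small dividend whose present value would be infinite if trades were small.

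\medskip
\noindent\textbf{Keywords:} bargaining, distribution of money, dividend injection, existence, random matching.

\medskip
\noindent\textbf{JEL codes:} C62, C78, D83, E40.
\end{abstract}

\section{Introduction}

A monetary steady state is a stationary equilibrium in which people work in exchange for an intrinsically useless object. Proving that one exists is difficult for a reason identified by \citet{Hahn1965}: there is also an equilibrium in which money is worthless, and a fixed point theorem may deliver only that one.

The difficulty is acute in the matching model of \citet{Shi1995} and \citet{TrejosWright1995}, where prices are set by bilateral bargaining. Once money is divisible, as in \citet{Molico2006}, the terms of each trade depend on the holdings of both parties, and the value function must be found together with the distribution of money. The existence theorem of \citet{Zhu2005} gives all bargaining power to the buyer. Each agent then solves a concave dynamic program, and the envelope theorem yields the marginal value of money. Under Nash bargaining, neither party maximizes his own payoff, the envelope theorem is unavailable, and the Bellman operator does not preserve concavity. As far as we know, it has remained open whether the model with smooth preferences and costs has a steady state with a strictly increasing value function when sellers have bargaining power.

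This paper answers the question with a necessary and sufficient condition. Let $i$ be the nominal interest rate, $\sigma$ the probability of being a buyer, and $L$ the buyer's surplus per unit of value spent in an infinitesimal trade, which is an explicit function of the primitives. Theorem \ref{thm:main} shows that a monetary steady state exists exactly when $i<\sigma L$. The result holds for every interior bargaining weight, every nonnegative rate of lump-sum money creation, and without a bound on money holdings. In particular, under Nash bargaining and the Inada condition, money can be valued however weak the buyers and however high the inflation. We also show that every monetary steady state has finite moments of all orders.

The main tool is the \emph{dividend injection} of \citet{HiranoTodaET}. They attach a small dividend to a bubble asset and let it decline, relative to the economy, so slowly that its present value would be infinite in the bubbleless equilibrium. They use this to select among equilibria, whereas we use it to construct one. Our dividend declines with \emph{wealth} instead of time. When trades are small, a marginal unit of money gains value geometrically as it changes hands, while the wealth of its holder grows only linearly. A marginal dividend that declines polynomially in wealth therefore has infinite present value. This gives a lower bound on the value of money that does not depend on the size of the dividend.

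Two limitations should be stated. Under Nash bargaining we allow agents to take fair gambles between meetings, and we do not prove existence without them; under proportional bargaining they are not needed. We also make no claim of uniqueness or stability.

We proceed as follows. \S\ref{sec:example} illustrates the idea and the obstacles. \S\ref{sec:model} states the model and the theorem. \S\ref{sec:inject} carries out the dividend injection. Appendix \ref{sec:proof} contains the longer proofs.

\subsection{Related literature}

The closest work is by \citet{Zhu2003,Zhu2005}, who proves existence with indivisible and divisible money, respectively. He assumes take-it-or-leave-it offers by buyers, a bound on holdings, and a large marginal utility at zero, which must be finite when money is divisible. Perturbing a matching model with a small direct payoff from money goes back at least to \citet{Zhu2003} and \citet{WallaceZhu2004}. What we take from \citet{HiranoTodaET}, who build on \citet{HiranoToda2025}, is the choice of a rate of decline that makes a present value diverge.

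For Nash bargaining, \citet{KamiyaKubota2025} construct an equilibrium in which buyers spend everything, assuming a fixed cost of production. \citet{KataokaShimizu2019} study holdings in $\{0,1,2\}$ numerically. \citet{GreenZhou1998} and \citet{KamiyaShimizu2006} study steady states in which holdings lie on a lattice. \citet{Molico2006} and \citet{JinZhu2022} compute the effects of inflation. \citet{LagosWright2005} add a centralized market that makes the continuation value linear. The premium $L$ and the nonmonotonicity of the buyer's Nash surplus are familiar from that setting \citep{AruobaRocheteauWaller2007}. Lotteries were introduced into these models by \citet{BerentsenMolicoWright2002}, and we use them as \citet{MenzioShiSun2013} do under directed search.

\section{Motivating example}\label{sec:example}

A buyer with $m$ units of money meets a seller. Output $q$ gives the buyer utility $u(q)$ and costs the seller $q$. Suppose for now that each unit of money is worth one unit of utility to either party, as in \citet{LagosWright2005}. The Nash solution maximizes $(u(q)-d)^\theta(d-q)^{1-\theta}$ over output $q$ and payment $d\le m$. Writing $p=1/u'$ and $\chi=(1-\theta)p/\theta$, the first-order condition is
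\begin{equation}
d-q=\chi(q)(u(q)-d). \label{eq:example}
\end{equation}
The buyer spends everything until $m$ reaches the level $m^*$ at which $u'(q)=1$, and pays $m^*$ thereafter. Differentiating \eqref{eq:example}, his payoff $U(m)=u(q)+m-d$ satisfies
\begin{equation}
U'(m)=\frac{1+\chi}{p+\chi+p\chi'\cdot(u(q)-m)}\quad\text{for } m<m^*. \label{eq:slope}
\end{equation}
Under Assumptions \ref{asmp:u} and \ref{asmp:chi} below, $U'(0+)=1+L$ with $L=\theta(u'(0)-1)$. Informally, then, when all trades are small, payoffs from money are discounted by the factor $(1+\sigma L)/(1+i)$. If $i<\sigma L$, a constant dividend has infinite present value.

Three obstacles separate this observation from a proof. First, \eqref{eq:slope} gives $U'(m^*-)<1=U'(m^*+)$, so Nash bargaining turns even a linear continuation value into a nonconcave payoff. Second, the true continuation value is not linear, and a unit that is spent may go to a richer agent who values it less. Third, as the dividend vanishes, the money stock could end up with a vanishing fraction of the population. We address these in \S\ref{subsec:marginal}, \S\ref{subsec:eliminate}, and \S\ref{subsec:limit}, respectively.

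\section{Matching model with bargaining}\label{sec:model}

\subsection{Setup}

\paragraph{Agents}
A unit mass of infinitely lived agents discount the future by $\beta\in(0,1)$ per period. In each period an agent is a buyer with probability $\sigma\in(0,1/2]$, is a seller with probability $\sigma$, and otherwise does not trade. Partners are drawn at random and observe each other's money. We measure output by its utility cost to the seller.

\begin{asmp}\label{asmp:u}
The utility function $u$ is continuous on $[0,\infty)$ and twice continuously differentiable on $(0,\infty)$, with $u(0)=0$, $u'>0>u''$, $u'(0)\in(1,\infty]$, and $u'(\infty)=0$.
\end{asmp}

Let $p(q)=1/u'(q)$ and $p_0=p(0)\in[0,1)$.

\paragraph{Bargaining}
Let $W(x)$ be the value of holding $x\ge0$ after trade. We call $W$ \emph{regular} if it is nonnegative, continuous, concave, and strictly increasing. We write $W'$ and $W'_-$ for its right and left derivatives. If a buyer holding $m$ pays $d\in[0,m]$ for $q\ge0$ to a seller holding $s$, they leave with $x=m-d$ and $y=s+d$, and their surpluses are
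\[
B=u(q)+W(x)-W(m),\qquad S=W(y)-W(s)-q.
\]
Given a sharing rule $\chi$, the \emph{trade} in this meeting is the pair $(q,d)$ satisfying
\begin{subequations}\label{eq:trade}
\begin{align}
&d\text{ maximizes } W(s+d')+p(q)W(m-d')\text{ over } d'\in[0,m], \label{eq:E}\\
&S=\chi(q)B. \label{eq:S}
\end{align}
\end{subequations}

\begin{asmp}\label{asmp:chi}
The function $\chi$ is continuous and nondecreasing on $[0,\infty)$, and positive and continuously differentiable on $(0,\infty)$. If $p_0>0$, then $\chi_0:=\chi(0)>0$. Finally, $u(q)\chi'(q)/u'(q)\to0$ as $q\to0$.
\end{asmp}

\begin{lem}\label{lem:trade}
For regular $W$, the trade exists, is unique, and is continuous in $(m,s,W)$ under locally uniform convergence of $W$. It satisfies $B,S\ge0$ and $q\le W(s+m)-W(s)$, and $p(q)>0$ if $m>0$. The surpluses $(\hat B,\hat S)$ of any feasible alternative satisfy
\begin{equation}
\hat S+p(q)\hat B\le S+p(q)B. \label{eq:eff}
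\end{equation}
The trade is the Nash solution with buyer weight $\theta\in(0,1)$ if $\chi=(1-\theta)p/\theta$, and the proportional solution of \citet{Kalai1977} if $\chi=(1-\theta)/\theta$.
\end{lem}

Proportional bargaining always satisfies Assumption \ref{asmp:chi}. Nash bargaining does if $uu''/(u')^3\to0$ at zero, for instance if $u$ is a power function or $u''$ is bounded near zero.

\paragraph{Lotteries, dividends, and transfers}
After trade, an agent holding $x$ may exchange it for any random amount $z\ge0$ with $\E z\le x$. The money stock then grows at rate $\tau\ge0$ through equal transfers. We deflate holdings so that the stock is a constant $\mu>0$. The agent therefore starts the next period with
\[
T(z)=\frac{z+\tau\mu}{1+\tau}\ge t:=T(0).
\]
The nominal interest rate is defined by $1+i=(1+\tau)/\beta$. To prepare for the injection, let $z$ also yield the utility dividend
\[
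D(z)=\frac{\varepsilon z}{\mu+z},\qquad \varepsilon\in[0,1].
\]
Fiat money is the case $\varepsilon=0$. The choice of $\mu$ is a choice of units, and $\mu=1$ unless stated otherwise.

\paragraph{Equilibrium}
Let $F$ be the distribution of money before trade. The payoffs of the buyer and the seller are $U(m,s)=W(m)+B$ and $Y(m,s)=W(s)+S$. Define
\begin{subequations}
\begin{align}
V(m)&=(1-2\sigma)W(m)+\sigma\int U(m,s)\,dF(s)+\sigma\int Y(b,m)\,dF(b), \label{eq:V}\\
\hat W(x)&=\max_{z\ge0,\ \E z\le x}\E N(z),\qquad N(z):=D(z)+\beta V(T(z)). \label{eq:W}
\end{align}
\end{subequations}
With $m,s$ drawn independently from $F$, the holding after trade is $x$, $y$, or $m$ with probabilities $\sigma$, $\sigma$, and $1-2\sigma$. Let $\hat F$ be the distribution of $T(z)$ when $z$ is drawn from an optimal lottery for that holding. We call $(\hat W,\hat F)$ an \emph{update} of $(W,F)$.

\begin{defn}\label{defn:ss}
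An \emph{$\varepsilon$-steady state} is a bounded regular $W$ and a distribution $F$ with mean $\mu$ such that $(W,F)$ is an update of itself. A \emph{monetary steady state} is a $0$-steady state.
\end{defn}

Concavity is not a restriction, because \eqref{eq:W} implies it.

\subsection{Main result}

Define $L=(1-p_0)/(p_0+\chi_0)\in(0,\infty]$.

\begin{thm}[Existence of monetary steady state]\label{thm:main}
Let Assumptions \ref{asmp:u} and \ref{asmp:chi} hold and let $\tau\ge0$.
\begin{enumerate}
\item\label{item:iff} A monetary steady state exists if and only if $i<\sigma L$.
\item\label{item:kalai} If $\chi$ is constant and $i<\sigma L$, there is one in which nobody gambles and $W(x)=\beta V(T(x))$ for all $x$.
\item\label{item:moments} In every monetary steady state, $F$ has finite moments of all orders.
\end{enumerate}
\end{thm}

For Nash and proportional bargaining, the condition in \ref{item:iff} reads
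\[
i<\sigma\theta(u'(0)-1)\qquad\text{and}\qquad i<\frac{\sigma\theta(u'(0)-1)}{\theta+(1-\theta)u'(0)},
\]
respectively. If $u'(0)=\infty$, the first always holds and the second becomes $i<\sigma\theta/(1-\theta)$. Thus the dispersion of money holdings has no effect on the threshold suggested by \S\ref{sec:example}.

\section{Existence by dividend injection}\label{sec:inject}

Since $u'(\infty)=0$, we can fix $H$ with $1+\beta(H+\sigma u(H))\le H$. If $W\le H$, then $q\le H$ in every trade and $0\le N\le H$. In any $\varepsilon$-steady state, $h=\sup W$ satisfies $h\le1+\beta(h+\sigma u(h))$, so $W\le H$ by the concavity of $u$.

\subsection{Marginal value of money}\label{subsec:marginal}

The next lemma replaces the envelope theorem. Let $\partial_+$ be the lower right Dini derivative with respect to the agent's own money. Define
\[
Z(q)=\sup_{0<r\le q}\frac{u(r)\chi'(r)}{u'(r)},\qquad \omega_s(h)=W(s+h)-W(s),\qquad \omega=\omega_0.
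\]
With $Z(0)=0$, the function $Z$ is continuous and nondecreasing.

\begin{lem}\label{lem:marginal}
Let $W$ be regular, and evaluate $p,\chi,Z,x,y$ at the trade in meeting $(m,s)$.
\begin{enumerate}
\item\label{item:buyer} $U$ is nondecreasing in $m$, and for $m>0$,
\[
\partial_+U\ge\frac{\max\{pW'(x),W'(y)\}+\chi W'(m)}{p+\chi+Z}.
\]
\item\label{item:seller} $Y$ is nondecreasing and $S$ is nonincreasing in $s$. If $\chi_0>0$, then $\partial_+Y\ge\chi W'(y)/(\chi+Z)$.
\item\label{item:upper} For $h>0$, the increment $\Delta U=U(m+h,s)-U(m,s)$ is at most $\omega(h)+u(\omega_s(h))$. Moreover, either $\Delta U\le\omega(h)$, or for some $e\in(0,h]$,
\[
(p+\chi)\Delta U<\omega_s(e)+p\,\omega(h-e)+\chi\,\omega(h).
\]
\end{enumerate}
\end{lem}

It follows that for bounded regular $W$, the function $N$ is bounded, continuous, and nondecreasing, and
\begin{equation}
N(z)-N(0)\le D(z)+\beta\omega(z)+\int u(\omega_s(z))\,dF(s). \label{eq:modulus}
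\end{equation}

\begin{lem}\label{lem:lottery}
$\hat W$ is the least concave nondecreasing majorant of $N$. It is continuous and $\hat W(0)=N(0)$. An optimal lottery at $x>0$ is supported on points where $N$ meets the tangent to $\hat W$ at $x$ with slope $\hat W'(x)$, hence on an interval containing $x$ on which $\hat W$ is affine. It is fair if $\hat W'(x)>0$. Finally, for each $x>0$ there is $z\le x$ with
\begin{equation}
\hat W'(z)=\hat W'(x)\ge D'(x)+\frac{\partial_+V(T(z))}{1+i}. \label{eq:key}
\end{equation}
\end{lem}

\begin{proof}
The distributions with mean at most $x$ form a weakly compact set, so optimal lotteries exist and can be selected measurably. Mixing lotteries gives concavity, Jensen's inequality gives minimality, and Markov's inequality gives continuity at zero. If $\ell$ is the tangent, then $N\le\hat W\le\ell$ and $\ell(x)=\E N(z)\le\E\ell(z)\le\ell(x)$. Hence $N(z)=\ell(z)$ almost surely, and $\E z=x$ if the slope is positive. Some such $z$ is at most $x$. There $\hat W'(z)=\hat W'(x)\ge\partial_+N(z)$, and $D'(z)\ge D'(x)$ gives \eqref{eq:key}.
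\end{proof}

\begin{lem}\label{lem:split}
For each $\delta>0$ there is $c>0$ with the following property. If $W\le H$ is regular and $W(k+m)-W(k)\ge\delta$, then $p(q)\ge c$ in every meeting $(m,s)$ with $s\le k$, and
\[
\partial_+V(m)\ge cF([0,k])\,W'\big((m+k)/2\big).
\]
\end{lem}

\begin{proof}
Applying \eqref{eq:eff} to the alternative $(0,m)$ gives $(p+\chi)u(q)\ge\delta-pH$. Since $p\to0$ would force $q\to0$, this bounds $p$ away from zero. Now use $q\le H$, $\min\{x,y\}\le(m+k)/2$, Lemma \ref{lem:marginal}, and Fatou's lemma.
\end{proof}

\subsection{Elimination of small trades}\label{subsec:eliminate}

\begin{prop}\label{prop:exist}
If $\varepsilon>0$ and $\tau>0$, an $\varepsilon$-steady state exists. If $\chi$ is constant, there is one in which $W=N$ and nobody gambles.
\end{prop}

The next proposition is the central step. Its constant does not depend on $\varepsilon$.

\begin{prop}[Necessity of valued money]\label{prop:necessity}
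Suppose $\beta(1+\sigma L)>1+\bar\tau$. There is $\eta\in(0,1)$ such that in every $\varepsilon$-steady state with $\varepsilon>0$ and $0<\tau\le\bar\tau$,
\[
0\le j\le1\ \text{ and }\ F([j,k])\ge1-\eta\quad\implies\quad W(2k)-W(j)>\eta.
\]
\end{prop}

\begin{proof}
Let $\Psi_b=(1+\chi)/(p+\chi+Z)$. Let $\Psi_s=\chi/(\chi+Z)$ if $\chi_0>0$, and $\Psi_s=0$ otherwise. As $q\to0$, we have $\Psi_b\to1+L$, and either $\Psi_s\to1$ or $L=\infty$. Hence we can choose $\bar q>0$, $\rho>1$, and $\eta\in(0,1)$ with $3\eta\rho/(\rho-1)\le\bar q$ and
\begin{equation}
\frac{\beta(1-\eta)}{1+\bar\tau}\Big(1-2\sigma+\sigma\inf_{q\le\bar q}\Psi_b+\sigma\inf_{q\le\bar q}\Psi_s\Big)\ge\rho. \label{eq:rho}
\end{equation}

Suppose $W(2k)-W(j)\le\eta$. Since $F$ is supported on $[t,\infty)$, we have $0<t\le k$. Put $\lambda_n=W'(2nk)$, so that $k\lambda_1\le W(2k)-W(k)\le\eta$. We show by induction that for all $n\ge1$,
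\begin{equation}
\lambda_n\ge D'(2nk)+\rho\lambda_{n+1}. \label{eq:pricing}
\end{equation}
If \eqref{eq:pricing} holds at all indices below $n$, then $\lambda_l\le\rho^{1-l}\lambda_1$ for $l\le n$, and so
\begin{equation}
W(2(n+1)k)-W(j)\le\eta+2k\sum_{l=1}^n\lambda_l\le\frac{3\eta\rho}{\rho-1}\le\bar q. \label{eq:small}
\end{equation}
Take $z$ from \eqref{eq:key} at $x=2nk$, and let $m=T(z)\in(0,(2n+1)k]$. Let an agent holding $m$ meet a partner holding $s\in[j,k]$. Together they hold at most $2(n+1)k$, so every marginal value in Lemma \ref{lem:marginal} is at least $\lambda_{n+1}$.

If the agent is the buyer, or is the seller and $m\ge j$, then $q\le\bar q$ by \eqref{eq:small}. If he is the seller and $m<j$, then $m<1$ implies $z<m$. In that case $q\le kW'(m)\le kW'(z)=k\lambda_n\le\eta\le\bar q$. Lemma \ref{lem:marginal}, Fatou's lemma, and \eqref{eq:rho} now give $\partial_+V(m)/(1+i)\ge\rho\lambda_{n+1}$, and \eqref{eq:key} gives \eqref{eq:pricing}.

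Iterating \eqref{eq:pricing}, the marginal value of money is at least the present value of marginal dividends:
\[
\frac{\eta}{k}\ge\lambda_1\ge\sum_{n=1}^\infty\rho^{n-1}\frac{\varepsilon}{(1+2nk)^2}=\infty.
\]
This is a contradiction.
\end{proof}

\subsection{Vanishing dividends}\label{subsec:limit}

Call a sequence $(W_n,F_n)$ of $\varepsilon_n$-steady states with parameters $(\mu_n,\tau_n)$ \emph{convergent} if $\tau_n\to\tau<\infty$, $t_n\to t<\infty$, and $W_n\to W$ locally uniformly on $(0,\infty)$. The $W_n$ are concave and bounded by $H$, so the last requirement always holds along a subsequence. Concavity also gives, for $x>0$,
\[
W'(x)\le\liminf W_n'(x)\le\limsup W_n'(x)\le W'_-(x).
\]
Let $a=\inf\{x>0:W'(x)=0\}\in[0,\infty]$ be the point at which the limit becomes flat. The first lemma says that if there is such a point, nobody remains below it.

\begin{lem}\label{lem:flat}
In a convergent sequence with $0<a<\infty$, we have $F_n([0,a'])\to0$ for every $a'<a$.
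\end{lem}

The second says that if there is no such point, trade breaks up large fortunes.

\begin{lem}\label{lem:tail}
In a convergent sequence with $a=\infty$ and $\liminf F_n([0,1])>0$, we have $\limsup\int m^\alpha\,dF_n<\infty$ for every $\alpha\ge1$.
\end{lem}

The third deals with a constant money stock, where no transfer keeps holdings away from zero.

\begin{lem}\label{lem:equal}
Consider a convergent sequence with $\mu_n=1$ and $0<\tau_n\to0$. Let $w=W(0+)$ and $\xi_n=\min\{W_n,w\}$.
\begin{enumerate}
\item\label{item:scale} If $k_n\to0$ and $\liminf F_n([0,k_n])>0$, then $W_n(2k_n)-W_n(k_n)\to0$.
\item\label{item:equal} If $m,s$ are independent draws from $F_n$, then $\E|\xi_n(m)-\xi_n(s)|\to0$.
\end{enumerate}
\end{lem}

In \S\ref{subsec:proof_main} we use these lemmas to show that any degenerate limit would violate Proposition \ref{prop:necessity}. That argument applies to every sequence of perturbed steady states. Hence, when $\tau>0$ and $i<\sigma L$, every limit point of $\varepsilon$-steady states as $\varepsilon\downarrow0$ is a monetary steady state.

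\section{Conclusion}

When sellers have bargaining power, the matching model with divisible money and fair lotteries has a monetary steady state exactly when the expected premium on a small purchase exceeds the nominal interest rate. Dividend injection gives the sharp condition because it uses the model only where trades are small. Uniqueness remains open, as does existence under Nash bargaining when gambling is ruled out.

\appendix
\section{Proofs}\label{sec:proof}

\subsection{Proof of Lemma \ref{lem:trade}}

Since $q$ is the unique maximizer of $p(q)u(q')-q'$, condition \eqref{eq:E} implies \eqref{eq:eff}. In particular $S+pB\ge0$. The first-order conditions for \eqref{eq:E} are
\begin{equation}
d>0\implies pW'(x)\le W'_-(y),\qquad x>0\implies W'(y)\le pW'_-(x), \label{eq:foc}
\end{equation}
with $0\cdot\infty=0$. For two pairs satisfying \eqref{eq:E}, possibly in different meetings,
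\begin{equation}
\tilde q>q,\quad\tilde d>0,\quad\tilde x<x,\quad\tilde y>y\quad\text{cannot all hold.} \label{eq:C}
\end{equation}
Indeed, they would give $W'(y)\le pW'_-(x)<\tilde pW'(\tilde x)\le W'_-(\tilde y)\le W'(y)$.

For each $q$, the values of $S-\chi(q)B$ over solutions of \eqref{eq:E} form a compact interval that is upper hemicontinuous in $q$. These values are nonnegative at $q=0$. They are negative for $q>W(s+m)-W(s)$, where $S<0<B$. Hence some interval contains zero, and a trade exists.

Suppose two trades have $\tilde q>q$. Then $\tilde d\le d$ by \eqref{eq:C}, so $\tilde B>B$ and $\tilde S<S$, contradicting \eqref{eq:S}. (This uses $B\ge0$, which is shown in the next paragraph.) For given $q$, the expression $S-\chi B$ is strictly increasing in $d$. Thus the trade is unique. Trades are locally bounded and \eqref{eq:trade} is preserved under limits, so uniqueness implies continuity.

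If $m=0$, then \eqref{eq:S} forces $q=0$. If $m>0$ and $p=0$, then $q=0$ and $d=m$, so $S>0>B$, contradicting \eqref{eq:S}. Thus $p>0$ when $m>0$, and $(p+\chi)B\ge0$ gives $B,S\ge0$. The bound on $q$ follows from $S\ge0$.

If $q=0$, then $d=0$, and \eqref{eq:eff} is strict for every alternative with positive output. No other outcome is then individually rational. If $q>0$, then $S+pB>0$, and $(B,S)$ is Pareto efficient by \eqref{eq:eff}. This identifies the proportional solution. On the half-plane \eqref{eq:eff}, the Nash product is maximized where $\theta S=(1-\theta)pB$, which identifies the Nash solution. \qed

\subsection{Proof of Lemma \ref{lem:marginal}}

Tildes refer to the meeting in which the agent has $h>0$ more money, and $\Delta$ denotes the resulting change.

\ref{item:buyer} Both $(q,d)$ and $(q,d+h)$ are feasible in the new meeting, so \eqref{eq:eff} gives
\[
\tilde p\Delta U+\Delta S\ge\max\{\tilde p\,\omega_x(h),\omega_y(h)\}.
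\]
By \eqref{eq:S}, $\Delta S=\tilde\chi(\Delta U-\omega_m(h))+(\tilde\chi-\chi)B$. Hence
\[
(\tilde p+\tilde\chi)\Delta U+(\tilde\chi-\chi)B\ge\max\{\tilde p\,\omega_x(h),\omega_y(h)\}+\tilde\chi\,\omega_m(h)>0.
\]
If $\tilde q\le q$, then $\Delta U>0$ and $(\tilde\chi-\chi)B\le0\le\tilde Z\Delta U$. If $\tilde q>q$, then $\tilde x\ge x$ by \eqref{eq:C}, so $\Delta U\ge u(\tilde q)-u(q)>0$. Since $B\le u(q)$,
\[
(\tilde\chi-\chi)B\le\int_q^{\tilde q}u\chi'\le\tilde Z\,(u(\tilde q)-u(q))\le\tilde Z\Delta U.
\]
In both cases, substitute this bound, divide by $h$, and let $h\to0$.

\ref{item:seller} If $\tilde q>q$, then $\tilde d\le d$ by \eqref{eq:C}, so $\tilde B>B$ and $\tilde S<S$, contradicting \eqref{eq:S}. Thus $\tilde q\le q$. Next, $\tilde y<y$ contradicts \eqref{eq:C} with the roles reversed if $\tilde q<q$, and gives $\tilde B>B$ and $\tilde S<S$ if $\tilde q=q$. Thus $\tilde y\ge y$ and $\Delta Y\ge q-\tilde q\ge0$.

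If $\tilde S>S$, then $\tilde B>B$ by \eqref{eq:S}, and $(\tilde q,\tilde d)$ would violate \eqref{eq:eff} in the original meeting. Thus $\tilde S\le S$, that is, $\tilde\chi\Delta B\le(\chi-\tilde\chi)B$. If $\Delta B>0$, then $B\le u(\tilde q)$, and
\[
\tilde p\tilde\chi\Delta B\le\tilde p\int_{\tilde q}^qu\chi'\le Z\tilde p\,(u(q)-u(\tilde q))\le Z(q-\tilde q)\le Z\Delta Y.
\]
The same bound is trivial if $\Delta B\le0$. Feasibility of $(q,d)$ in the new meeting gives $\Delta Y+\tilde p\Delta B\ge\omega_y(h)$. Therefore $(\tilde\chi+Z)\Delta Y\ge\tilde\chi\,\omega_y(h)$. Divide by $h$ and let $h\to0$.

\ref{item:upper} Suppose $\tilde q\le q$. Then $\tilde d<d$ contradicts \eqref{eq:C} if $\tilde q<q$, and \eqref{eq:S} if $\tilde q=q$. Hence $\tilde x\le x+h$ and $\Delta U\le\omega(h)$.

Suppose $\tilde q>q$, so that $\tilde x\ge x$. If $\tilde S<S$, then $\tilde B<B$, and $(q,d)$ would violate \eqref{eq:eff} in the new meeting. Hence $\Delta S\ge0$. Since $W(\tilde y)-W(y)=\Delta q+\Delta S>0$, we have $e:=\tilde y-y\in(0,h]$ and $\tilde x=x+h-e$. Therefore
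\[
\Delta q\le\omega_s(e)-\Delta S,\qquad \Delta U\le u(\tilde q)-u(q)+\omega(h-e).
\]
The first claim follows from $u(\tilde q)-u(q)\le u(\Delta q)$. The second follows from $p\,(u(\tilde q)-u(q))<\Delta q$ and $\Delta S\ge\chi\Delta B\ge\chi(\Delta U-\omega(h))$. \qed

\subsection{Proof of Proposition \ref{prop:exist}}\label{subsec:proof_exist}

\step{1}{Updating has a closed graph.}
Let $W_n,W\le H$ be regular, with $W_n\to W$ locally uniformly on $[0,\infty)$. Let $F_n\to F$ weakly and $(\varepsilon_n,\tau_n)\to(\varepsilon,\tau)$, where zero limits are allowed. By Lemma \ref{lem:trade}, $N_n\to N$ locally uniformly, and the distributions after trade converge weakly. By Markov's inequality,
\[
|\hat W_n(x)-\hat W(x)|\le\sup_{[0,K]}|N_n-N|+Hx/K
\]
for every $K$, so $\hat W_n\to\hat W$ locally uniformly.

The joint laws of the holding $x$ after trade and the lottery outcome $z$ are tight. Any limit satisfies $\E[z\psi(x)]\le\E[x\psi(x)]$ for all continuous $\psi\ge0$ with compact support, so $\E[z\mid x]\le x$. It also satisfies $\E N(z)=\E\hat W(x)$. The limiting lotteries are therefore almost surely optimal, and every limit of updates is an update.

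\step{2}{Fixed point.}
Let $\varepsilon,\tau>0$ and $\bar\omega(h)=(h+u(Hh/t))/(1-\beta)$. Let $\mathcal W$ be the set of concave $W:[0,\infty)\to[0,H]$ such that $W-D$ is nondecreasing and $\omega\le\bar\omega$. This set contains $D$, consists of regular functions, and is convex. It is compact under locally uniform convergence by the Arzel\`a--Ascoli theorem. The set $\mathcal F$ of distributions on $[t,\infty)$ with mean at most one is convex and weakly compact.

Let $(W,F)\in\mathcal W\times\mathcal F$. Then $\hat F\in\mathcal F$, $0\le\hat W\le H$, and $\hat W-D$ is nondecreasing by \eqref{eq:key}. Since $\omega_s(h)\le Hh/t$ for $s\ge t$, \eqref{eq:modulus} gives $N\le N(0)+\bar\omega$. As $\bar\omega$ is concave and increasing, $\hat W\le\hat W(0)+\bar\omega$. Thus $\hat W\in\mathcal W$.

The set of updates is nonempty and convex, so the fixed point theorem of \citet{Glicksberg1952} applies. At a fixed point, $W$ is strictly increasing and lotteries are fair. The mean $\mu'$ of $F$ then satisfies $\mu'=(\mu'+\tau)/(1+\tau)$, so $\mu'=1$.

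\step{3}{Constant $\chi$.}
By \eqref{eq:eff} and \eqref{eq:S}, with maxima over $q\ge0$ and $0\le d\le m$,
\begin{align*}
U(m,s)&=\max\min\{u(q)+W(m-d),\ W(m)+S/\chi\},\\
Y(m,s)&=\max\min\{W(s+d)-q,\ W(s)+\chi B\}.
\end{align*}
The first objective is jointly concave in $(m,q,d)$, and the second in $(s,q,d)$. Hence $N$ is concave, $\hat W=N$, and $z=x$ is optimal. Repeat Step 2 with this choice. \qed

\subsection{Proof of Lemma \ref{lem:flat}}

Write $T(z)=t+z/(1+\tau)$ for the limit of $T_n$. We may assume $a'>0$.

\medskip\noindent\emph{Case $T(a)\le a$.}
Suppose $F_n([0,a'])$ is bounded away from zero along a subsequence. Choose $X>a$ with $T(X)+a'<2a$, and take $z_n\le X$ from \eqref{eq:key}. Since $W_n'(z_n)=W_n'(X)\to0$, we have $\liminf z_n\ge a$. Hence $m_n=T_n(z_n)$ is bounded away from zero, and so is $W_n(a'+m_n)-W_n(a')$. By \eqref{eq:key} and Lemma \ref{lem:split}, $W_n'(X)$ is at least a positive constant times $W_n'((m_n+a')/2)$. This is bounded away from zero because $\limsup(m_n+a')/2<a$, a contradiction.

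\medskip\noindent\emph{Case $T(a)>a$.}
We follow the mean of $f(m)=\min\{m,a\}$ through one period. Fix $\gamma\in(0,a)$.

Suppose that for infinitely many $n$, some trade has $f(x)+f(y)\le f(m)+f(s)-\gamma$. Then $x+\gamma\le\min\{m,a\}$ and $y\ge a+\gamma$. Since $B\ge0$, we have $u(q)\ge W_n(a)-W_n(a-\gamma)$, so $p$ is bounded away from zero. But \eqref{eq:foc} gives $pW_n'(a-\gamma)\le W_n'(a+\gamma/2)\to0$, a contradiction. Thus for large $n$, trade lowers the mean of $f$ by at most $\gamma$.

For large $n$, $W_n$ is not affine on $[a-\gamma,a+\gamma]$. Each lottery is therefore supported in $[0,a+\gamma]$ or in $[a-\gamma,\infty)$. Being fair, it lowers the mean of $f$ by at most $\gamma$.

Finally, $T_n(a)-a\ge\delta$ for some $\delta>0$ and all large $n$. Then $f(T_n(z))-f(z)$ is nonnegative, and is at least $\delta$ when $T_n(z)\le a$. The transfer thus raises the mean of $f$ by at least $\delta F_n([0,a])$. Stationarity gives $\delta F_n([0,a])\le2\gamma$ for large $n$, and $\gamma$ is arbitrary. \qed

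\subsection{Proof of Lemma \ref{lem:tail}}

Dropping finitely many terms, assume $F_n([0,1])\ge\eta>0$ and $W_n(2)-W_n(1)\ge\delta>0$. Then $t_n\le1$. Let
\[
P_n(r)=F_n((r,\infty)),\qquad \phi_n(r)=\int\min\{m/r,1\}\,dF_n(m).
\]

\step{1}{$\limsup_n\phi_n(r)\to0$ as $r\to\infty$.}
Consider meetings $(m_n,s_n)$ with $m_n\to\infty$. If $x_n\le K$ along a subsequence, \eqref{eq:foc} gives $p_nW_n'(K)\le H/y_n\to0$. Then $q_n\to0$, contradicting $u(q_n)\ge W_n(K+1)-W_n(K)$. If $y_n\le K$ along a subsequence, \eqref{eq:foc} gives $W_n'(K)\le p(H)H/x_n\to0$, again a contradiction. Thus $x_n,y_n\to\infty$. Similarly, $W_n$ cannot be affine on $[K,x_n]$ with $x_n\to\infty$, so lottery outcomes from diverging holdings diverge.

Consequently, for each $K$ there is $M\ge1$ such that for large $n$, anyone who holds more than $M$, or sells to someone who does, starts the next period with more than $K$. Hence $P_n(K)\ge(1+\sigma\eta)P_n(M)$. The number $\pi=\lim_{K\to\infty}\limsup_nP_n(K)$ therefore satisfies $\pi\ge(1+\sigma\eta)\pi$. So $\pi=0$, which proves the claim.

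\step{2}{There are $x_0\ge3$ and $c\in(0,1)$ such that $W_n'(2x)\ge cW_n'(x)$ for $x\ge x_0$.}
Let $b=1+\sup\tau_n$ and $X\ge2b$, and take $z\le X$ from \eqref{eq:key}. If $z\ge b$, then $T_n(z)\in[1,X+1]$, and Lemma \ref{lem:split} with $k=1$ gives $W_n'(X)\ge c_1W_n'(X/2+1)$ for a constant $c_1\in(0,1)$. If $z<b$, the same inequality holds because $W_n'(X)=W_n'(z)\ge W_n'(b)$. Applying it at $X=2x$ and then at $X=x+1$ proves the claim with $c=c_1^2$ and $x_0=\max\{3,2b\}$.

\step{3}{A flow inequality.}
Call $k>0$ a \emph{breakpoint} if it is not interior to an interval on which $W_n$ is affine. Breakpoints form a closed subset of $(0,\infty)$. This set is unbounded because $W_n$ is bounded and strictly increasing. By Lemma \ref{lem:split}, there is $\kappa\in(0,1)$ such that $\kappa\le p\le1/\kappa$ whenever $m\ge1\ge s$. We claim that for any breakpoint $k\ge2$,
\begin{equation}
W_n'(M/2)<\kappa W_n'(k)\quad\implies\quad P_n(M)\le\frac4\eta\,\phi_n(k)P_n(k/2). \label{eq:flow}
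\end{equation}

Let $f(m)=\min\{m,k\}$. Lotteries preserve the mean of $f$ because $k$ is a breakpoint. The transfer does not lower it, because $f$ is concave and $T_n(z)$ is a convex combination of $z$ and its mean. By stationarity,
\[
\E[f(x)+f(y)-f(m)-f(s)]\le0.
\]
The integrand is at least $f(m+s)-f(m)-f(s)$. This is zero unless $\max\{m,s\}>k/2$, and is always at least $-\min\{m,s,k\}$. The negative part of the integrand thus has mean at most $2k\phi_n(k)P_n(k/2)$.

The hypothesis of \eqref{eq:flow} implies $M>2k$. Let $m>M$ and $s\le1$. If one of $x,y$ were below $k$, the other would exceed $M/2$, and \eqref{eq:foc} would give $\kappa W_n'(k)\le W_n'(M/2)$. Hence $x,y\ge k$, and the integrand equals $k-s\ge k/2$. Its positive part thus has mean at least $\eta kP_n(M)/2$, which proves \eqref{eq:flow}.

\step{4}{Iteration.}
Write $c=2^{-A}$, and choose a power of two $R$ with $R^{-1/2}\le\kappa c^3$. By Step 1, choose $r_0\ge x_0$ such that $(4/\eta)\phi_n(r_0)\le R^{-2A(\alpha+1)}$ for large $n$. Let $r_j=r_0R^j$, and call $j$ \emph{steep} if $W_n'(r_{j+1})<\kappa c^3W_n'(r_j)$.

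For steep $j$, let $k$ be the least breakpoint with $k\ge2r_j$. Since $W_n$ is affine on $[2r_j,k]$, we have $W_n'(k/2)\ge W_n'(2r_j)$. By Step 2, $W_n'(k)\ge c^2W_n'(r_j)$, and so
\[
W_n'(r_{j+1}/2)\le W_n'(r_{j+1})/c<\kappa W_n'(k).
\]
Then \eqref{eq:flow} gives $P_n(r_{j+1})\le R^{-2A(\alpha+1)}P_n(r_j)$.

Suppose $g$ of the indices $0,\dots,J-1$ are steep. The ratio $W_n'(r_{j+1})/W_n'(r_j)$ is at least $R^{-A}$ for steep $j$ and at least $R^{-1/2}$ for the others. Hence
\[
\frac{H}{r_0R^J}\ge W_n'(r_J)\ge R^{-Ag-J/2}\,W_n'(r_0).
\]
Since $\liminf W_n'(r_0)>0$, we get $R^{-Ag}\le CR^{-J/2}$ with $C$ independent of $J$ and of large $n$. Therefore
\[
P_n(r_J)\le R^{-2A(\alpha+1)g}\le C^{2(\alpha+1)}R^{-(\alpha+1)J}.
\]
It follows that $\int m^\alpha\,dF_n\le r_0^\alpha+\sum_{J\ge0}r_{J+1}^\alpha P_n(r_J)$ is bounded for large $n$. \qed

\subsection{Proof of Lemma \ref{lem:equal}}

\ref{item:scale} Suppose the claim fails along a subsequence. Note that $k_n\ge t_n>0$ for large $n$. Measure money in units of $k_n$, so that the money stock is $1/k_n\to\infty$ and $t_n\le1$. A further subsequence is convergent, and its limit satisfies $W(2)>W(1)$, so $a>1$. Since $\liminf F_n([0,1])>0$, Lemma \ref{lem:flat} forces $a=\infty$. Lemma \ref{lem:tail} then bounds the money stock, a contradiction.

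\ref{item:equal} Choose $h_n\to0$ so slowly that $W_n(h_n)\to w$ and $W_n(h_n/2)\to w$. Fix $\eta\in(0,1)$, and let $k_n$ be the $\eta$-quantile of $F_n$, that is, the least $k$ with $F_n([0,k])\ge\eta$. We follow the mean of $g_n=\max\{\xi_n,\xi_n(2k_n)\}$ through one period. All $o(1)$ terms are uniform over holdings.

\step{1}{Trade.}
Consider any trade and $0<r\le m$, and let $\delta=W_n(r)-W_n(r/2)$. If $y<r/2$, compare $d$ in \eqref{eq:E} with the payment that leaves the seller with $r/2$. This gives $W_n(r/2)-W_n(y)\le p\delta$. If $x<r/2$, compare $d$ with the payment that leaves the buyer with $r/2$. This gives $W_n(r/2)-W_n(x)\le\delta/p$, and the left side is also at most $u(q)$ because $B\ge0$. Hence
\[
\min\{W_n(x),W_n(y)\}\ge W_n(r)-\Theta(\delta),
\]
where $\Theta(\delta)=(1+p(H))\delta+\sup_{0<q\le H}\min\{u(q),u'(q)\delta\}$ tends to zero with $\delta$.

For any sequence $m_n\ge2k_n$, take $r_n=\min\{m_n,h_n\}$. Then $W_n(r_n)-W_n(r_n/2)\to0$, by the choice of $h_n$ when $r_n=h_n$ and by \ref{item:scale} otherwise. Also $\xi_n(r_n)\ge\xi_n(m_n)-o(1)$. Thus $g_n(x)$ and $g_n(y)$ are at least $g_n(m)-o(1)$ when $m\ge2k_n$. The same is trivial when $m<2k_n$. Since $g_n(y)\ge g_n(s)$ as well, trade raises the mean of $g_n$ by at least $\sigma\E(g_n(m)-g_n(s))^+-o(1)$.

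\step{2}{Lotteries and transfers.}
Fix $\gamma>0$. Suppose that for infinitely many $n$, $W_n$ is affine on some $[z_1,z_2]$ with $W_n(z_1)\le w-\gamma$ and $W_n(z_2)\ge w+\gamma$. For large $n$ we then have $z_1<h_n$ and $z_2\ge h$, where $h>0$ is fixed. This gives $W_n(h_n)-W_n(z_1)\le h_nH/(h-h_n)\to0$, contradicting $W_n(h_n)\to w$.

Hence for large $n$, on the support of each lottery either $\xi_n\ge W_n-\gamma$ or $\xi_n\ge w-\gamma$. It follows that $\E[\xi_n(z)\mid x]\ge\xi_n(x)-o(1)$, and the same holds for $g_n$ by Jensen's inequality. The transfer lowers $g_n$ by at most $\tau_nH$, because concavity gives $\xi_n(T_n(z))\ge\xi_n(z)/(1+\tau_n)$.

\step{3}{Conclusion.}
By stationarity and symmetry, $\E|g_n(m)-g_n(s)|\to0$. Moreover $\xi_n(2k_n)-\xi_n(k_n)\to0$, by the choice of $h_n$ when $k_n\ge h_n$ and by \ref{item:scale} otherwise. Since $F_n([0,k_n))\le\eta$, we have $\E|g_n(m)-\xi_n(m)|\le\eta H+o(1)$. Therefore $\limsup\E|\xi_n(m)-\xi_n(s)|\le2\eta H$, and $\eta$ is arbitrary. \qed

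\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof_main}

Part \ref{item:moments} is Lemma \ref{lem:tail} applied to a constant sequence. Steps 1--4 prove sufficiency in \ref{item:iff} together with \ref{item:kalai}. Steps 5 and 6 prove necessity.

Suppose $i<\sigma L$. Fix $\bar\tau>\tau$ with $\beta(1+\sigma L)>1+\bar\tau$, and take $\eta$ from Proposition \ref{prop:necessity}. Let $\varepsilon_n\downarrow0$. Let $\tau_n=\tau$ if $\tau>0$, and otherwise let $\tau_n\in(0,\bar\tau]$ tend to zero. By Proposition \ref{prop:exist}, there are $\varepsilon_n$-steady states $(W_n,F_n)$. They have mean one, so we may assume that the sequence is convergent and that $F_n\to F$ weakly. Let $w=W(0+)$.

\step{1}{$F$ is not concentrated at zero, and $\int(w-W_n)^+\,dF_n\to0$.}
If $\tau>0$, both claims hold because $F_n$ is supported on $[t,\infty)$. Let $\tau=0$, and suppose $F(\{0\})=1$. Then $\int(W_n-w)^+\,dF_n\to0$, so $\E|W_n(m)-W_n(s)|\to0$ by Lemma \ref{lem:equal}\ref{item:equal}. The $\eta/2$-quantile $j_n$ and the $(1-\eta/2)$-quantile $k_n$ of $F_n$ therefore satisfy $W_n(k_n)-W_n(j_n)\to0$. Since $k_n\to0$, Lemma \ref{lem:equal}\ref{item:scale} gives $W_n(2k_n)-W_n(j_n)\to0$. This contradicts Proposition \ref{prop:necessity}.

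Hence $\liminf F_n((h,\infty))>0$ for some $h>0$. On $(h,\infty)$ we have $\xi_n\to w$ uniformly, so the second claim follows from Lemma \ref{lem:equal}\ref{item:equal}.

\step{2}{$W$ is strictly increasing.}
Suppose $a<\infty$, and let $\bar w=\sup W$. For each $\gamma>0$ we have $F_n(\{W_n\le\bar w-\gamma\})\to0$, by Step 1 if $a=0$ and by Lemma \ref{lem:flat} if $a>0$. That lemma also gives $a\le1$, since each $F_n$ has mean one. Let $j_n$ be the smaller of $1$ and the $\eta/2$-quantile of $F_n$, and let $k=2/\eta$. Then $F_n([j_n,k])\ge1-\eta$ by Markov's inequality, while $W_n(j_n)$ and $W_n(2k)$ both tend to $\bar w$. This contradicts Proposition \ref{prop:necessity}.

\step{3}{$W_n(0)\to w$.}
The right side of \eqref{eq:modulus} is concave and nondecreasing in $z$, so it also bounds $W_n(z)-W_n(0)$. Using concavity once more, for $h>0$,
\[
(1-\beta)(W_n(h)-W_n(0))\le\varepsilon_n+\int u\big(W_n(2h)-W_n(\min\{s,h\})\big)\,dF_n(s).
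\]
By Step 1, the limit superior of the right side is at most $u(W(2h)-w)$. Letting $h\to0$ proves the claim.

\step{4}{The limit is a monetary steady state.}
Set $W(0)=w$. Then $W$ is regular, and by monotonicity $W_n\to W$ locally uniformly on $[0,\infty)$. By Step 1 of \S\ref{subsec:proof_exist}, $(W,F)$ is an update of itself with $\varepsilon=0$. The mean of $F$ lies in $(0,1]$. If $\tau>0$, it equals one because lotteries are fair. If $\tau=0$, the equilibrium equations do not involve $\mu$, and a change of units makes the mean one. If $\chi$ is constant, we may take $W_n=N_n$ and $z=x$ for all $n$, and both properties pass to the limit.

\medskip
Now suppose that $i\ge\sigma L$ and that $(W,F)$ is a monetary steady state. Then $L<\infty$, so $p_0+\chi_0>0$. Let $\Lambda=W'(0)$. For $z>0$, put $h=z/(1+\tau)$ and $\Delta U(s)=U(t+h,s)-U(t,s)$. By Lemma \ref{lem:marginal}\ref{item:seller},
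\begin{equation}
N(z)-N(0)\le\beta\Big((1-\sigma)\omega(h)+\sigma\int\Delta U(s)\,dF(s)\Big). \label{eq:upper}
\end{equation}

\step{5}{$\Lambda<\infty$.}
Lemma \ref{lem:marginal}\ref{item:upper} gives $\Delta U(s)\le\omega(z)+\omega_s(z)/(p_0+\chi_0)$. Substituting this into \eqref{eq:upper} and passing to the concave majorant, we obtain
\[
(1-\beta)(p_0+\chi_0)\le\int\frac{\omega_s(z)}{\omega(z)}\,dF(s).
\]
Suppose $\Lambda=\infty$. The integrand is at most one, and tends to zero as $z\to0$ for each $s>0$. Hence $F(\{0\})>0$, which requires $\tau=0$. On the other hand, \eqref{eq:foc} shows that $x,y>0$ in every meeting with $m>0$. No lottery takes a positive holding to zero, because $W$ is not affine near zero. The mass at zero therefore falls by $\sigma F(\{0\})F((0,\infty))>0$ in one period, contradicting stationarity.

\step{6}{Contradiction.}
We have $\omega(h)\le\Lambda h$ and $\omega_s(e)\le W'(s)e$. Lemma \ref{lem:marginal}\ref{item:upper} therefore gives both
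\[
\Delta U(s)<(1+L)\Lambda h\qquad\text{and}\qquad\Delta U(s)\le\Big(\Lambda+\frac{(W'(s)-p_0\Lambda)^+}{p_0+\chi_0}\Big)h.
\]
By the first bound, \eqref{eq:upper}, and $i\ge\sigma L$, we have $N(z)<N(0)+\Lambda z$ for all $z>0$. If $W$ were affine on some $[0,x]$ with $x>0$, its tangent at $x/2$ would meet $N$ only at zero. No optimal lottery at $x/2$ could then be fair, contradicting Lemma \ref{lem:lottery}. Hence $W'(s)<\Lambda$ for all $s>0$.

Since $F((0,\infty))>0$, the second bound and \eqref{eq:upper} now give $N(z)\le N(0)+\Lambda'z$ for all $z$, with a constant $\Lambda'<\Lambda$. By Lemma \ref{lem:lottery}, $W'(0)\le\Lambda'<\Lambda$, a contradiction. \qed

\end{document}
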